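\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sw}{sw}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hcov}{\mathcal{H}\mathrm{cov}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rH}{\mathrm{H}}
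\newcommand{\bc}{\mathbf{c}}

\title{The moduli space of abelian covers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite abelian group $G$ and every base genus, we classify the irreducible components of the moduli space of $G$-covers of curves in characteristic $p>0$ and compute their dimensions. The case of cyclic $p$-covers of the projective line is due to Dang and Hippold.

The main step is local. We extend Pop's notion of an essential ramification jump to abelian extensions, and prove that a branch point can be split in a smooth family exactly when it has an essential jump. As an application, we show that the only abelian $p$-groups whose moduli spaces with fixed conductors are always equidimensional are the cyclic groups and the Klein four-group.
\end{abstract}

\tableofcontents

\section{Introduction}

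Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G=G_p\times G'$ be a finite abelian group, where $G_p$ is the Sylow $p$-subgroup. A \emph{$G$-cover} is a smooth, projective, connected curve $Y$ with a faithful action of $G$, viewed as a cover of $Y/G$. We write $\cH_h$ for the moduli stack of $G$-covers whose quotient has genus $h$, and $\Hcov_X$ for the stack of $G$-covers of a fixed curve $X$. If $G_p=0$, these stacks are smooth and their components reflect the topological classification of actions (see \cite{Ed,Ca}). If $G_p\ne0$, branch points can collide in a smooth family, and one has to decide which kinds of ramification occur generically.

The case $G=\Z/p$, $X=\PP^1$ was studied by Maugeais \cite{Ma} and by Pries and Zhu \cite{PZ}. For $G=\Z/p^n$ and $X=\PP^1$, Dang and Hippold \cite[Theorem 1.1]{DH} compute the dimensions of the strata with fixed ramification, and index the components by the branching data that have no essential jumps in the sense of Pop \cite{Po}. For non-cyclic abelian $p$-groups, Pries \cite{Pr} finds the dimension of the space of local deformations that keep the ramification constant, and Glass \cite{Gl} studies Klein four covers in characteristic two. Here we classify the components with no restriction on the abelian group or on the base curve.

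At a branch point, each character $\chi$ of $G_p$ has a Swan conductor $s(\chi)$. The positive values of $s$ are the upper ramification jumps. We call a jump $u$ \emph{essential} if, for every $\chi$,
\[
s(p\chi)<u\le s(\chi)\quad\Longrightarrow\quad s(\chi)\ge p\,s(p\chi)+p .
\]
The \emph{branching datum} $M$ of a cover lists the function $s$ and the tame monodromy at each branch point (see \S\ref{sec:types}). Let $I_M$ be the subgroup generated by the inertia groups, and write $G/I_M=\overline G_{M,p}\times\overline G'_M$ for the decomposition into $p$-part and prime-to-$p$ part. We prove the following.

\begin{theorem}\label{thm:main}
Let $G$ be a finite abelian group, $h\ge0$, and $X$ a smooth projective connected $k$-curve.
\begin{enumerate}
\item The irreducible components of $\Hcov_X$ correspond bijectively to the pairs $(M,\eta)$, where $M$ is a branching datum without essential jumps and $\eta\colon\pi_1(X)\to G/I_M$ is a surjection.
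\item The irreducible components of $\cH_h$ correspond bijectively to the pairs $(M,\beta)$, where $M$ is a branching datum without essential jumps such that $\overline G_{M,p}$ can be generated by $h$ elements, and $\beta$ is an $\Sp_{2h}(\Z)$-orbit of surjections $\Z^{2h}\to\overline G'_M$.
\item Let $M$ be any branching datum with $r$ points, and let $u_{j,1},u_{j,2},\ldots$ be the jumps at the $j$-th point, with multiplicity. Each component of the stratum of covers with datum $M$ has dimension
\[
\delta(M)=r+\sum_{j=1}^r\sum_i\Big(u_{j,i}-\Big\lfloor\frac{u_{j,i}}p\Big\rfloor\Big)
\]
in $\Hcov_X$, and $3h-3+\delta(M)$ in $\cH_h$. The stratum is open if $M$ has no essential jumps, and nowhere dense otherwise.
\end{enumerate}
\end{theorem}

Let $\iota(\chi)$ denote the degree of the conductor of a character $\chi$ of $G$. Fixing the function $\iota$ gives an open and closed substack $\cH_{h,\iota}\subset\cH_h$. We give two applications.

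\begin{corollary}\label{cor:equi}
Let $G$ be an abelian $p$-group and fix $h\geq 0$. Then $\cH_{h,\iota}$ is equidimensional for every $\iota$ if and only if $G$ is cyclic or $G\cong(\Z/2)^2$.
\end{corollary}

\begin{corollary}\label{cor:Mg}
Let $G$ be an abelian $p$-group, and suppose that the curves in $\cH_{0,\iota}$ have genus $g\ge2$. The irreducible components of the image of $\cH_{0,\iota}$ in $\cM_g$ correspond bijectively to the branching data $M$ with conductors $\iota$, with $I_M=G$ and without essential jumps, taken up to the automorphisms of $G$ that preserve $\iota$.
\end{corollary}

For $G=\Z/p^n$, automorphisms act trivially on branching data. So Corollary \ref{cor:Mg} and Theorem \ref{thm:main}(3) contain the main theorem of \cite{DH}; see also Remark \ref{rem:prank}.

Deformations that change the number of branch points were constructed for $\Z/p$ in \cite{BM,PZ,Da1} and for $\Z/p^n$ in \cite{Po}. The general abelian case cannot be settled one cyclic quotient at a time. A quotient of a cover may have a splitting deformation when the cover has none (Example \ref{ex:types}). The heart of the paper is the following criterion, which holds for every cover and not only for the general member of a stratum.

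\begin{theorem}\label{thm:local}
Let $P$ be a branch point of a $G$-cover over $k$. The cover has a deformation over $k[[t]]$ in which at least two geometric branch points specialize to $P$ if and only if there is an essential jump at $P$.
\end{theorem}

All statements concern the underlying topological spaces of the stacks. We do not study the multiplicities of the components or the way they meet.

\subsection{Outline}
Section \ref{sec:partitions} defines branching data and describes the local extensions of a given type by Witt vectors. In Section \ref{sec:moduli} we find the components of each stratum and their dimensions. Section \ref{sec:deform} proves Theorem \ref{thm:local} and deduces Theorem \ref{thm:main}. The two corollaries are proved in Section \ref{sec:appl}. The proofs do not assume the cyclic case.

\section{Partitions and abelian covers}\label{sec:partitions}

\subsection{Partitions of the conductor function}\label{sec:types}

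Put $\widehat G=\Hom(G,\Q/\Z)$, and let $V=\Hom(G_p,\Q_p/\Z_p)$ be its $p$-part.

\begin{definition}\label{def:type}
A \emph{local type} is a pair $\lambda=(\tau,s)$, where $\tau\in G'$ and $s\colon V\to\Z_{\ge0}$ satisfies
\begin{enumerate}
\item $s(\chi+\chi')\le\max\{s(\chi),s(\chi')\}$;
\item $s(\chi)\ge p\,s(p\chi)$, with equality whenever $p\mid s(\chi)$.
\end{enumerate}
Its \emph{jumps} are the positive values of $s$. A character $\chi\in V$ is \emph{tight} if $s(\chi)<p\,s(p\chi)+p$. A jump $u$ is \emph{essential} if there is no tight $\chi$ with $s(p\chi)<u\le s(\chi)$.
\end{definition}

Equality holds in (1) when $s(\chi)\neq s(\chi')$. For $m\ge1$, let $G_\lambda^m\subset G_p$ be the annihilator of the subgroup $\{\chi: s(\chi)<m\}$. Thus $\chi(G^m_\lambda)\ne0$ exactly when $s(\chi)\ge m$. The multiplicity of a jump $u$ is $\log_p[G^u_\lambda:G^{u+1}_\lambda]$. If $u_1,u_2,\ldots$ are the jumps with multiplicity, set
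\[
w(\lambda)=\sum_{p\nmid m}\log_p|G^m_\lambda|=\sum_i\big(u_i-\lfloor u_i/p\rfloor\big).
\]
The \emph{inertia group} of $\lambda$ is $I_\lambda=\langle\tau\rangle+G^1_\lambda$. The \emph{conductor} of $\chi\in\widehat G$, with $p$-part $\chi_p$, is
\[
e_\lambda(\chi)=\begin{cases}s(\chi_p)+1&\text{if }\chi(I_\lambda)\ne0,\\0&\text{otherwise.}\end{cases}
\]

A \emph{branching datum} is a finite multiset $M=\{\lambda_1,\ldots,\lambda_r\}$ of local types $\lambda_j=(\tau_j,s_j)\ne(0,0)$ with $\sum\tau_j=0$. We allow $r=0$. We regard $M$ as a partition of its \emph{conductors} $\iota=\sum_je_{\lambda_j}$, and put $I_M=\sum_jI_{\lambda_j}$ and $\delta(M)=r+\sum_jw(\lambda_j)$.

\begin{example}\label{ex:types}
If $G_p$ is cyclic and the jumps are $u_1<u_2<\cdots$, then $u_i$ is essential exactly when $u_i\ge pu_{i-1}+p$, where $u_0=0$. This is Pop's definition. If $G_p$ is elementary abelian, the essential jumps are those larger than $p$.

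Now let $p$ be odd and $G=\Z/p^2\times\Z/p$, and consider the extension of $k((x))$ defined by the Witt vectors $(x^{-2},0)$ and $(x^{-p-1})$. Its jumps are $2<p+1<2p$. The first projection $\chi$ has $s(p\chi)=2$ and $s(\chi)=2p$. Both $p\chi$ and $\chi$ are tight, so no jump is essential. Yet $p+1$ is an essential jump of the quotient given by the second projection. By Theorem \ref{thm:local}, the splitting deformations of that quotient do not extend to the whole cover. In cyclic towers, deformations of a quotient do extend \cite{Da2}.
\end{example}

\subsection{Abelian covers and Witt vectors}

For an $\mathbb F_p$-algebra $A$ we have $\rH^1(A,\Z/p^i)=W_i(A)/\wp W_i(A)$, where $\wp=F-1$. For $f\in A$, let $[f]$ be its Teichm\"uller vector. Let $\langle f\rangle_i\in\rH^1(A,\Q_p/\Z_p)$ be the class of $[f]\in W_i(A)$, with $\Z/p^i$ identified with $p^{-i}\Z/\Z$. Then $p\langle f\rangle_{i+1}=\langle f\rangle_i$ and $\langle f^p\rangle_i=\langle f\rangle_i$.

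Throughout, $\kappa$ is an algebraically closed field containing $k$. We use the following standard fact \cite{Br,Ga}. If $f_l\in\kappa((x))$ has pole order $n_l\ge0$, the class of $(f_0,\ldots,f_{i-1})$ has Swan conductor
\begin{equation}\label{eq:swan}
\sw\le\max_l\,p^{i-1-l}n_l ,
\end{equation}
with equality if the non-zero $n_l$ are prime to $p$. The conductor of a class is $\sw+1$ if it is ramified, and $0$ otherwise.

\begin{lemma}\label{lem:pole}
If $f\in\kappa((x))$ has a pole of order $n>0$, then $\langle f\rangle_i$ has conductor at most $p^{i-1}n+1$. If $p\mid n$, it has conductor at most $p^{i-1}n$.
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:swan}. Suppose $p\mid n$, and let $f_0$ be the leading term of $f$. The $l$-th coordinate of $[f]-[f_0]$ is a homogeneous polynomial of degree $p^l$ in $f,f_0$ that is divisible by $f-f_0$. So its pole order is less than $p^ln$. By \eqref{eq:swan}, both $\langle f\rangle_i-\langle f_0\rangle_i$ and $\langle f_0\rangle_i=\langle f_0^{1/p}\rangle_i$ have Swan conductor less than $p^{i-1}n$.
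\end{proof}

Over a field, the next normal form is known; see \cite{KS} and \cite[\S2.6]{GS}.

\begin{lemma}\label{lem:normal}
Let $R$ be $\kappa$ or $k[[t]]$, and let $\cO$ be the henselization of $R[x]$ at the origin of the closed fiber. After a finite extension of $R$, every $\theta\in\rH^1(\cO[1/x],\Q_p/\Z_p)$ is a finite sum
\[
\theta=\sum_{i\ge1}\ \sum_{m\geq 1,\ p\nmid m}\langle c_{i,m}x^{-m}\rangle_i,\qquad c_{i,m}\in R.
\]
If $R=\kappa$, then $\sw\theta$ is the largest $p^{i-1}m$ with $c_{i,m}\ne0$, or $0$ if there is none.
\end{lemma}

\begin{proof}
We use induction on the order of $\theta$. Write $p\theta$ in this form, raise each index $i$ by one, and subtract the result from $\theta$. The difference is killed by $p$. Since $\cO=\wp\cO$, it equals $\langle f\rangle_1$ for some $f\in x^{-1}R[x^{-1}]$. We conclude by additivity of $\langle\cdot\rangle_1$ and the relation $\langle cx^{-pm}\rangle_1=\langle c^{1/p}x^{-m}\rangle_1$. Over $\kappa$, the non-zero terms have the pairwise distinct Swan conductors $p^{i-1}m$, which gives the last claim.
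\end{proof}

Let $\gamma\in G_p$ be killed by $p^n$ and let $z$ be a Witt vector. We write $(\gamma\otimes z)[f]$ for the image of the class of $z[f]$ under $\Z/p^n\to G_p$, $1\mapsto\gamma$, and extend this notation additively. Fix compatible roots of unity in $k$, and write $\tau\{x\}$ for the Kummer class of $x$ with monodromy $\tau\in G'$. Lemma \ref{lem:normal} and Kummer theory show that each class in $\rH^1(\kappa((x)),G)$ is uniquely a finite sum
\begin{equation}\label{eq:local}
\xi=\tau\{x\}+\sum_{p\nmid m}\bc_m[x^{-m}],\qquad \tau\in G',\quad\bc_m\in G_p\otimes W(\kappa).
\end{equation}
Moreover, for $\chi\in V$,
\begin{equation}\label{eq:swchi}
\sw(\chi\xi)=\max\big(\{0\}\cup\{p^{i-1}m:\ \chi(\bc_m)\text{ has order }p^i>1\}\big).
\end{equation}
It follows that $(\tau,\chi\mapsto\sw(\chi\xi))$ is a local type, which we call the type of $\xi$. The groups $G^m_\lambda$ are then the ramification groups in the upper numbering.

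For a local type $\lambda$, a cyclic decomposition of each $G^m_\lambda$ identifies $\prod_{p\nmid m}G_\lambda^m\otimes W(\kappa)$ with the $\kappa$-points of a product $L_\lambda$ of truncated Witt schemes. This is an affine space of dimension $w(\lambda)$.

\begin{proposition}\label{prop:L}
There is a dense open $L^\circ_\lambda\subset L_\lambda$ such that the class \eqref{eq:local} has type $\lambda=(\tau,s)$ if and only if $(\bc_m)\in L_\lambda^\circ(\kappa)$.
\end{proposition}

\begin{proof}
Suppose $\sw(\chi\xi)\le s(\chi)$ for all $\chi\in V$. By \eqref{eq:swchi}, each $\chi$ with $s(\chi)<m$ kills $\bc_m$, so $\bc_m\in G^m_\lambda\otimes W(\kappa)$. Conversely, let $(\bc_m)\in L_\lambda(\kappa)$. If $\chi(\bc_m)$ has order $p^i>1$, then $s(p^{i-1}\chi)\ge m$ and hence $s(\chi)\ge p^{i-1}m$. Thus $\sw(\chi\xi)\le s(\chi)$.

If $s(\chi)=p^{i-1}m$ with $p\nmid m$, equality holds exactly when $p^{i-1}\chi(\bc_m)\ne0$. This is an open condition on $L_\lambda$. It is non-empty because $s(p^{i-1}\chi)=m$, by Definition \ref{def:type}(2).
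\end{proof}

The types of a $G$-cover $Y\to X$ at its branch points form its branching datum; the relation $\sum\tau_j=0$ follows from Lemma \ref{lem:glue} below. If $X$ has genus $h$, the Riemann--Hurwitz and conductor--discriminant formulas give
\begin{equation}\label{eq:genus}
2g_Y-2=|G|(2h-2)+\sum_{\chi\in\widehat G}\iota(\chi).
\end{equation}
In particular, only finitely many data occur in each genus. If $G=G_p$, the $p$-ranks $\rho_Y$ and $\rho_X$ satisfy the Deuring--Shafarevich formula \cite[Corollary 1.8]{Cr}
\begin{equation}\label{eq:DS}
\rho_Y-1=|G|\Big(\rho_X-1+\sum_{j=1}^r\big(1-|I_{\lambda_j}|^{-1}\big)\Big).
\end{equation}

\section{Moduli space of abelian covers}\label{sec:moduli}

The stack $\cH_h$ classifies smooth proper curves with geometrically connected fibers, with a $G$-action that is faithful on each fiber and has quotient of genus $h$. It is algebraic and locally of finite type over $k$. The quotient is a smooth curve whose formation commutes with base change (see \cite{Ma}). Hence there is a morphism $\cH_h\to\cM_h$, and $\Hcov_X$ is its fiber over $X$. Dimensions are those of stacks, so $\dim\cM_h=3h-3$ for all $h\ge0$.

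We write $\Gamma_M\subset\cH_h$ and $\Gamma_M(X)\subset\Hcov_X$ for the sets of covers with datum $M$.

\subsection{Families of abelian covers}

The following lemma is our form of the local-global principle; compare \cite{Ha,BM}.

\begin{lemma}\label{lem:glue}
Let $A$ be a strictly henselian regular local $k$-algebra, and let $\cX/A$ be a smooth proper curve with connected closed fiber $X$. Let $D$ be a finite union of sections and $U=\cX\setminus D$. For $P\in D\cap X$, put $U_P=\Spec\cO^{\mathrm{sh}}_{\cX,P}\setminus D$. There is an exact sequence, compatible with restriction to $X$,
\[
0\to\rH^1(X,G)\to\rH^1(U,G)\to\bigoplus_P\rH^1(U_P,G)\to G'.
\]
The last map adds up the tame monodromies on the closed fiber.
\end{lemma}

\begin{proof}
This is the Leray sequence of $j\colon U\to\cX$. Indeed $j_*G=G$, and $R^1j_*G$ is supported on $D$, which is a disjoint union of strictly local schemes. By proper base change, $\rH^i(\cX,G)=\rH^i(X,G)$. Finally $\rH^2(X,G_p)=0$, and the trace identifies $\rH^2(X,G')$ with $G'$.
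\end{proof}

Now take $A=\kappa[[t]]$ and $\xi\in\rH^1(U,G)$. Let $e_P(\chi)$ be the conductor of $\chi\xi$ at $P$ on the closed fiber. For a section $Q$ in $D$, let $e_Q(\chi)$ be its conductor at $Q$ on the geometric generic fiber. The next statement is a version of the familiar different criterion.

\begin{proposition}\label{prop:cond}
For all $P$ and all $\chi\in\widehat G$,
\begin{equation}\label{eq:semi}
e_P(\chi)\le\sum_{Q\ni P}e_Q(\chi).
\end{equation}
Equality holds for all $P$ and $\chi$ if and only if, after a finite extension of $A$, the torsor $\xi$ extends to a finite cover of $\cX$ that is smooth over $A$.
\end{proposition}

\begin{proof}
Fix $\chi$. After a finite extension of $A$, purity lets us remove from $D$ the sections with $e_Q(\chi)=0$. If no section through $P$ remains, both sides vanish. Otherwise we apply the Deligne--Laumon theorem \cite[Th\'eor\`eme 2.1.1]{La}. It states that, for a lisse sheaf of rank one, $\sw_P+1$ is at most the sum of $\sw_Q+1$ over the sections of $D$ through $P$. This gives \eqref{eq:semi}.

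Let $\mathcal Y$ be the normalization of $\cX$ in the torsor, with $A$ extended so that the generic fiber is smooth. The closed fiber has no embedded points and is generically \'etale over $X$, so it is reduced. By flatness, it is smooth exactly when its normalization has the same Euler characteristic as the generic fiber. By \eqref{eq:genus}, which holds for Euler characteristics of disconnected covers too, this means that the sum of the inequalities \eqref{eq:semi} is an equality.
\end{proof}

By purity, every family of $G$-covers over $\kappa[[t]]$ arises in this way after a finite extension. Lemma \ref{lem:glue} shows that \eqref{eq:semi} also holds for a class of $p$-power order that is given only on $U_P$.

\subsection{Abelian covers with fixed branching datum}\label{sec:Z}

Fix $M=\{\lambda_1,\ldots,\lambda_r\}$. Put $I=I_M$, $L=\prod L_{\lambda_j}$ and $L^\circ=\prod L^\circ_{\lambda_j}$. Let $\cX\to B$ be either $X\to\Spec k$ or the curve over a smooth chart of finite type of $\cM_h$. Let $S$ be a non-empty open subset of the space of $r$ ordered distinct points $P_1,\ldots,P_r$ in the fibers. We take $S$ small enough that each section $P_j$ has an equation $x_j$ on a neighborhood of it.

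Over $T=S\times L$, formula \eqref{eq:local} with $\tau=\tau_j$ and $x=x_j$ defines a class on a punctured neighborhood of each $P_j$. Consider the \'etale sheaf on $T$ associated with the classes on $\cX_T\setminus\bigcup P_j$ that have these local classes. By Lemma \ref{lem:glue}, it is a torsor under the constructible sheaf $R^1\pi_*G$, where $\pi\colon\cX_T\to T$. So it is represented by an algebraic space $Z$, \'etale and of finite type over $T$.

The same lemma identifies the geometric points of $Z$ with the classes on the geometric fibers that have the prescribed local classes. Modulo $I$ such a class is unramified. The cover is connected exactly when the resulting \'etale $G/I$-cover is. Let $Z^\circ\subset Z$ be the open subspace of connected covers lying over $S\times L^\circ$. Compactifying the fibers gives a map $\Phi$ from the points of $Z^\circ$ to $\Gamma_M(X)$ or to $\Gamma_M$. By Proposition \ref{prop:L}, finitely many such maps cover the stratum.

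\begin{lemma}\label{lem:cont}
The map $\Phi$ is continuous and has constructible image.
\end{lemma}

\begin{proof}
We may pass to an \'etale cover of $Z^\circ$ by a scheme that carries the torsor. At any point of it, the smooth compactification is defined over a finite extension of the residue field. By spreading out and noetherian induction, there is a finite stratification such that $\Phi$ is induced by a morphism on a finite cover of each piece. Hence images and preimages of constructible sets are constructible.

Along a discrete valuation ring mapping to $Z^\circ$, the sections remain disjoint and the conductors are constant. By Proposition \ref{prop:cond}, $\Phi$ therefore preserves specializations. So preimages of closed sets are closed.
\end{proof}

Thus the strata are constructible, and $\iota$ is locally constant by Proposition \ref{prop:cond}. For a surjection $\eta\colon\pi_1(X)\to G/I$, let $\Gamma_{M,\eta}(X)\subset\Gamma_M(X)$ consist of the covers $Y$ for which $Y/I\to X$ is given by $\eta$.

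\begin{proposition}\label{prop:fixed}
The set $\Gamma_{M,\eta}(X)$ is non-empty, constructible and irreducible of dimension $\delta(M)$.
\end{proposition}

\begin{proof}
Take $B=\Spec k$. Each primary part of $\pi_1(X)^{\mathrm{ab}}$ is free, so $\rH^1(X,-)$ is exact on finite abelian groups. Hence the classes that reduce to $\eta$ form an $\rH^1(X,I)$-torsor $Z_\eta\to T$. We claim that it is connected. It suffices to show that its monodromy group contains $\rH^1(X,\langle\gamma\rangle)$ whenever $\gamma=\tau_j$ or $\gamma\in G^1_{\lambda_j}$.

Let $\gamma=\tau_j$ have order $n$. Take the origin of $L$ and move $P_j$ from an initial position $P_0$, keeping the other points fixed. Up to translation by a fixed class, the restricted torsor is induced from the torsor of $n$-th roots of $\cO(P_j-P_0)$. This is the pull-back of multiplication by $n$ on the Jacobian along the Abel--Jacobi map. It is connected over every dense open subset of $X$.

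Let $\gamma\in G^1_{\lambda_j}$ have order $p^n$. Only finitely many regular differentials on $X$ are fixed by the Cartier operator. Choose a point of $S$ such that no non-zero one vanishes at $P_j$, and restrict to the line in $L$ given by $\bc_1=\gamma\otimes[c]$ at $P_j$. Up to translation, the torsor is now induced from the $\rH^1(X,\Z/p^n)$-torsor of classes on $X\setminus P_j$ with local class $[c/x_j]$. By Nakayama's lemma, it is enough to prove that this torsor is connected when $n=1$.

In that case the Artin--Schreier sequence identifies it, up to sign, with the pull-back of $F-1\colon\rH^1(X,\cO_X)\to\rH^1(X,\cO_X)$ along $c\mapsto c\epsilon$, where $\epsilon$ is the class of the polar part $1/x_j$. Every non-zero linear form on $\rH^1(X,\Z/p)$ is the Serre pairing with a non-zero Cartier-fixed differential $\omega$ \cite{Se}. The corresponding quotient of the torsor is
\[
y^p-y=c\cdot\operatorname{res}_{P_j}(\omega/x_j).
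\]
It is connected because the residue is non-zero. This proves the claim.

Being smooth and connected, $Z_\eta$ is irreducible. By Lemma \ref{lem:cont}, the image of $Z_\eta\cap Z^\circ$ is irreducible, and it is constructible by the proof of that lemma. Two choices of $S$ meet in a dense open set, over which the images agree. So all these images have the same closure, and their union $\Gamma_{M,\eta}(X)$ is irreducible.

Finally, a cover and an ordering of its branch points determine the point of $Z_\eta$, by uniqueness in \eqref{eq:local}. Automorphism groups in $\Hcov_X$ are finite. So the dimension is $\dim T=\delta(M)$.
\end{proof}

\subsection{Irreducible components of the strata}

For a finite abelian group $J=J_p\times J'$, let $\cE_h(J)$ be the stack of connected \'etale $J$-covers of curves of genus $h$. It is \'etale over $\cM_h$.

For $h\geq1$ and $p\nmid N$, the monodromy on $\rH^1(X,\Z/p^nN)$ over the ordinary locus of $\cM_h$ is a subgroup $\Pi\subset\GL_h(\Z/p^n)\times\Sp_{2h}(\Z/N)$. We use three known results:
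\begin{itemize}
\item $\Pi$ surjects onto the second factor \cite[\S5]{DM};
\item $\Pi$ surjects onto the first factor \cite{Ek}, \cite[\S4]{AP};
\item for $h=1$, $\Pi$ is the whole product (Igusa; see \cite[\S12.6]{KM}).
\end{itemize}

\begin{lemma}\label{lem:etale}
The stack $\cE_h(J)$ is empty unless $J_p$ can be generated by $h$ elements. In that case its irreducible components correspond to the $\Sp_{2h}(\Z)$-orbits of surjections $\Z^{2h}\to J'$.
\end{lemma}

\begin{proof}
The case $h=0$ is trivial. Otherwise choose $n\geq1$ and $N$ so that $p^nN$ kills $J$. Each component dominates $\cM_h$, whose generic point is ordinary. So the components are the $\Pi$-orbits of pairs of surjections $(\Z/p^n)^h\to J_p$ and $(\Z/N)^{2h}\to J'$. The group $\GL_h(\Z/p^n)$ is transitive on surjections of the first kind, and $\Sp_{2h}(\Z)$ surjects onto $\Sp_{2h}(\Z/N)$. It remains to show that $\Pi$ is the whole product for $h\ge2$.

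By Goursat's lemma, $K=\Pi\cap\GL_h(\Z/p^n)$ is normal in $\GL_h(\Z/p^n)$, and the quotient is also a quotient of $\Sp_{2h}(\Z/N)$. The local systems extend, with the same monodromy, to the smooth stack of ordinary curves of compact type. Attach a varying elliptic tail to a fixed ordinary curve of genus $h-1$. The case $h=1$ then shows that $K$ contains every matrix $\operatorname{diag}(z,1,\ldots,1)$. For odd $p$ these matrices normally generate $\GL_h(\Z/p^n)$, and we are done.

For $p=2$, the integer $N$ is odd. Then $\Sp_{2h}(\Z/N)$ is perfect, and its simple quotients are the groups $\mathrm{PSp}_{2h}(\mathbb F_\ell)$ with $\ell\mid N$, of order at least $3^{h^2}$. A non-abelian simple quotient of $\GL_h(\Z/2^n)$ has order less than $2^{h^2}$. So again $K=\GL_h(\Z/p^n)$.
\end{proof}

\begin{theorem}\label{thm:strata}
The irreducible components of $\Gamma_M(X)$ correspond to the surjections $\pi_1(X)\to G/I_M$ and have dimension $\delta(M)$. Those of $\Gamma_M$ correspond to the components of $\cE_h(G/I_M)$ and have dimension $3h-3+\delta(M)$.
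\end{theorem}

\begin{proof}
The sets $\Gamma_{M,\eta}(X)$ are disjoint, constructible and irreducible of the same dimension. This gives the first statement.

Next consider the continuous map $\Gamma_M\to\cE_h(G/I)$, $Y\mapsto Y/I$. By Proposition \ref{prop:fixed}, applied over all algebraically closed extensions of $k$, it is surjective with irreducible fibers of dimension $\delta(M)$. Its composite with any of the maps $\Phi$ is given, \'etale locally on $Z^\circ$, by a lift of the smooth morphism $Z^\circ\to\cM_h$ to $\cE_h(G/I)$. Such a lift is smooth, hence open. The maps $\Phi$ are continuous and cover $\Gamma_M$, so $\Gamma_M\to\cE_h(G/I)$ is open.

An open surjection with irreducible fibers induces a bijection on irreducible components. The dimension follows because $\cE_h(G/I)$ is smooth of dimension $3h-3$.
\end{proof}

\section{Deformation of abelian covers and the geometry of $\cH_h$}\label{sec:deform}

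\subsection{Essential jumps and a family of deformations}

Let $\lambda=(\tau,s)$ be a local type with an essential jump $u$, and put $q=\lfloor u/p\rfloor$. We will deform \eqref{eq:local} by replacing each $x^{-m}$ with a function $x^{-a}(x-t)^{-b}$, where $a+b=m$. Pries and Zhu \cite[Proposition 4.1]{PZ} use such functions for $\Z/p$, and Pop \cite{Po} deforms Witt vectors in a related way. Our task is to choose exponents that work for all characters at once.

\begin{lemma}\label{lem:cut}
We have $q\ge1$, and no tight character satisfies $s(p\chi)<pq\le s(\chi)$.
\end{lemma}

\begin{proof}
Choose $\chi_1$ with $s(\chi_1)=u$. It is not tight, so $s(p\chi_1)\le q-1$. In particular $q\geq1$. Suppose $\chi$ is tight and $s(p\chi)<pq\le s(\chi)$. Since $u$ is essential, $s(\chi)<u$, and so $s(p\chi)=\lfloor s(\chi)/p\rfloor=q$. Then $s(\chi+\chi_1)=u$ and $s(p\chi+p\chi_1)=q$. Thus $\chi+\chi_1$ is tight, which is impossible as $u$ is essential.
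\end{proof}

Let $E$ be the following disjoint union of intervals of integers:
\[
E=[pq,\ pq+p)\ \cup\ \bigcup_{i\ge1}\big[p^i(pq+1),\ p^i(pq+p)\big).
\]
For $n\ge0$ put $b(n)=|E\cap[0,n)|$ and $a(n)=n-b(n)$. From $n$ to $n+1$, the function $b$ increases by one if $n\in E$, and $a$ increases by one otherwise. These functions have three properties.
\begin{enumerate}
\item[(E1)] $b(n)=0$ exactly when $n\le pq$, and $b(n)\le p$ for $n\le p(pq+1)$.
\item[(E2)] If $n\in E$, then $p\mid a(n)$. If $n\notin E$, then $p\mid b(n)$.
\item[(E3)] For $n>pq$ we have $a(pn)=p\,a(n)$ and $b(pn)=p\,b(n)$, and $pn\in E$ if and only if $n\in E$.
\end{enumerate}
The first is clear. The second holds because $E$ is a union of blocks $[pv,pv+p)$. The third holds because such a block lies in $E$ exactly when $v\in(E\setminus\{pq\})\cup\{q\}$.

\begin{lemma}\label{lem:alpha}
The function $\alpha(\chi)=a(s(\chi)+1)-1$ on $V$ satisfies $\alpha(\chi)\ge p\,\alpha(p\chi)$.
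\end{lemma}

\begin{proof}
Put $v=s(p\chi)$. If $s(\chi)<pq$, then $\alpha$ agrees with $s$ at $\chi$ and at $p\chi$.

If $v<pq\le s(\chi)$, then $\alpha(p\chi)=v$, and $s(\chi)\ge pv+p$ by Lemma \ref{lem:cut}. Since $pv+p+1\le p(pq+1)$, (E1) gives $\alpha(\chi)\ge a(pv+p+1)-1\ge pv$.

If $v\ge pq$, then (E3) gives
\[
\alpha(\chi)\ge a(pv+1)-1\ge a(pv+p)-p=p\,a(v+1)-p=p\,\alpha(p\chi).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:split}
Let $Y\to X$ be a $G$-cover over $k$ with an essential jump at $P$. It extends to a smooth family of $G$-covers of $X$, over a finite extension of $k[[t]]$, in which $P$ splits into two branch points and the other branch points keep their types.
\end{proposition}

\begin{proof}
Write the local class at $P$ as in \eqref{eq:local}. Put $f_m=x^{-a(m)}(x-t)^{-b(m)}$ and
\[
\Xi=\tau\{x\}+\sum_{p\nmid m}\bc_m[f_m].
\]
This class is defined off the sections $x=0$ and $x=t$, and it reduces to \eqref{eq:local} modulo $t$. If $\chi\in V$ has $s(\chi)=0$, then $\chi\Xi=0$. Otherwise put $d=s(\chi)+1$. We claim that the conductors of $\chi\Xi$ at $x=0$ and $x=t$ are at most $a(d)$ and $b(d)$.

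The class $\chi\Xi$ is a sum of terms $\langle cf_m\rangle_i$ with $c\in k^\times$. For each of them $s(p^{i-1}\chi)\ge m$, so $n:=p^{i-1}m$ is less than $d$. It suffices to bound each term. Note that $m\neq pq$, because $p\nmid m$.

Suppose $m<pq$. Then $f_m=x^{-m}$, and the term has conductors $(n+1,0)$. By Lemma \ref{lem:alpha},
\[
a(d)-1=\alpha(\chi)\ge p^{i-1}\alpha(p^{i-1}\chi)\ge p^{i-1}\big(a(m+1)-1\big)=n .
\]

Suppose $m>pq$. By (E2), (E3) and Lemma \ref{lem:pole}, the conductors of the term are at most $(a(n),b(n)+1)$ if $m\in E$, and at most $(a(n)+1,b(n))$ if $m\notin E$. By (E3), $n\in E$ exactly when $m\in E$. So in both cases the bound equals $(a(n+1),b(n+1))$, which is at most $(a(d),b(d))$. This proves the claim.

The tame part of $\Xi$ is ramified only at $x=0$, and $a(d)\ge1$. Since $a(d)+b(d)=d$, for every $\chi\in\widehat G$ the two generic conductors add up to at most $e_\lambda(\chi)$.

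Take constant local classes at the other branch points. By Lemma \ref{lem:glue}, the local classes come from a global class. After adding an element of $\rH^1(X,G)$, its closed fiber is the given cover. Proposition \ref{prop:cond} now shows that all our bounds are equalities and that the family is smooth. A character with $s(\chi)=u$ is ramified at both sections, because $a(u+1)>0$ and $b(u+1)>0$.
\end{proof}

\subsection{Rigidity in the absence of essential jumps}

Additivity of conductors alone does not prevent splitting. For $p=5$ it would allow an Artin--Schreier conductor $4$ to split as $2+2$. So we need a further constraint. It comes from the dimension count of \cite{PZ}, combined with Dang's observation \cite[Corollary 3.6]{Da1} that an Artin--Schreier stratum which meets the closure of another lies inside that closure. We keep the notation of Proposition \ref{prop:cond}, with $A=k[[t]]$.

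\begin{lemma}\label{lem:AS}
Let $\psi\in\rH^1(U_P,\Z/p)$ be generically ramified at exactly $r\ge2$ sections, with conductors $e_1,\ldots,e_r$. Suppose its closed fiber has conductor $d=\sum e_j$. Then $\lceil e_j/p\rceil<\lceil d/p\rceil$ for every $j$.
\end{lemma}

\begin{proof}
Using an \'etale coordinate, we may assume $(\cX,P)=(\PP^1_A,0)$. Let $\phi$ be any $\Z/p$-cover of $\PP^1_k$ branched only at $0$, with conductor $d$. Every local Artin--Schreier class of conductor $d$ is that of $z^{1-d}$ for some uniformizer $z$, and it depends only on a finite jet of $z$. So the local class of $\phi$ is the pull-back of the closed fiber of $\psi$ under some $\sigma\in k[x]$ with a simple zero at $0$.

This polynomial induces an $A$-automorphism of $\cO^{\mathrm{sh}}_{\cX,P}$. By Lemma \ref{lem:glue} and Proposition \ref{prop:cond}, $\sigma^*\psi$ extends to a deformation of $\phi$ with generic conductors $e_1,\ldots,e_r$. Using automorphisms of $\PP^1$, we conclude that the whole one-point stratum lies in the closure of this $r$-point stratum.

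The two strata are disjoint, constructible and irreducible, so the first has smaller dimension. Proposition \ref{prop:fixed} gives
\[
1+d-\lceil d/p\rceil<r+d-\sum_j\lceil e_j/p\rceil .
\]
Each term of the sum is at least $1$, and the lemma follows.
\end{proof}

Now fix a smooth family of $G$-covers over $k[[t]]$, whose quotient curve may vary. Let $P$ be a branch point of the closed fiber, of type $(\tau,s)$, and let $\xi$ be the class on $U_P$. We enlarge $k[[t]]$ when needed. Equality holds in \eqref{eq:semi}. Call $\chi\in\widehat G$ \emph{unsplit} if $e_Q(\chi)\neq0$ for at most one section $Q$ through $P$.

\begin{lemma}\label{lem:tight}
If $\chi\in V$ is tight and $p\chi$ is unsplit, then $\chi$ is unsplit.
\end{lemma}

\begin{proof}
We may assume $s(\chi)>0$. Put $v=s(p\chi)$ and $d=s(\chi)+1$. Let $Q_1,\ldots,Q_r$ be the sections through $P$ at which $\chi\xi$ ramifies, with conductors $e_1,\ldots,e_r$. Number them so that $p\chi\xi$ is unramified away from $Q_1$. Its Swan conductor at $Q_1$ is then $v$. Since $\chi$ is tight,
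\begin{equation}\label{eq:squeeze}
pv+1\le e_1\le d\le pv+p .
\end{equation}
If $d=pv+1$, then $e_1=d$ and $r=1$. So assume $s(\chi)>pv$.

Let $x$ be an equation of $Q_1$. By purity and Lemma \ref{lem:normal}, $p\chi\xi=\sum\langle c_{i,m}x^{-m}\rangle_i$ with $c_{i,m}\in k[[t]]$. The generic Swan conductor shows that $p^{i-1}m\le v$ whenever $c_{i,m}\neq0$. Hence the class
\[
\theta=\sum\langle c_{i,m}x^{-m}\rangle_{i+1}
\]
is unramified away from $Q_1$ and has Swan conductor at most $pv$ on both fibers.

The class $\psi=\chi\xi-\theta$ is killed by $p$, so it is an Artin--Schreier class. Its conductor on the closed fiber is $d$. Its generic conductor is $e_j$ at $Q_j$ for $j\geq2$, and at most $e_1$ at $Q_1$. By \eqref{eq:semi}, it is exactly $e_1$ there. But \eqref{eq:squeeze} gives $\lceil e_1/p\rceil=\lceil d/p\rceil$. So $r=1$ by Lemma \ref{lem:AS}.
\end{proof}

\begin{proposition}\label{prop:rigid}
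If there is no essential jump at $P$, then exactly one geometric branch point of the generic fiber specializes to $P$, and it has the same type as $P$.
\end{proposition}

\begin{proof}
Suppose two unsplit characters $\chi,\chi'$ ramify at different sections. Then $e_P(\chi+\chi')=e_P(\chi)+e_P(\chi')$, which exceeds both summands. This is impossible. Therefore the unsplit characters form a subgroup $\Lambda\subset\widehat G$, and they are all unramified away from one section. The subgroup $\Lambda$ contains the characters of order prime to $p$, since their conductors are at most $1$. It also contains every $\chi\in V$ with $s(\chi)=0$.

Suppose $V\not\subset\Lambda$, and let $u$ be the least value of $s$ on $V\setminus\Lambda$. This is a jump, so there is a tight $\chi_1$ with $v:=s(p\chi_1)<u\le s(\chi_1)$. Consider
\[
V_1=\{\chi\in V:s(\chi)<pv+p\},\qquad V_2=\{\chi\in V_1:s(p\chi)<v\}.
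\]
The set $V_2$ is empty if $v=0$. Otherwise it is a subgroup of $V_1$, and it is proper because it omits $\chi_1$. In either case $V_1\setminus V_2$ generates $V_1$.

Each $\chi\in V_1\setminus V_2$ has $s(p\chi)=v<u$. So $\chi$ is tight and $p\chi\in\Lambda$, and Lemma \ref{lem:tight} gives $\chi\in\Lambda$. Hence $V_1\subset\Lambda$. But $V_1$ contains every character with $s(\chi)\le u$, contrary to the choice of $u$.

Thus $\Lambda=\widehat G$, and only one section through $P$ is a branch point. Equality in \eqref{eq:semi} shows that its function $s$ is that of $P$. If $x$ is an equation of the section, the tame part of $\xi$ is a Kummer class of $x$. So the tame monodromies agree too.
\end{proof}

Propositions \ref{prop:split} and \ref{prop:rigid} together prove Theorem \ref{thm:local}.

\subsection{Irreducible components of the moduli space}

\begin{proof}[Proof of Theorem \ref{thm:main}]
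The argument is the same for $\cH_h$ and $\Hcov_X$. Fix $\iota$, so that there are finitely many strata, all constructible.

Suppose $M$ has no essential jumps. If its stratum were not open, one of its $k$-points would lie in the closure of another stratum. There would then be a deformation of that point over $k[[t]]$ with a different generic datum, contrary to Proposition \ref{prop:rigid}. So the stratum is open.

Suppose $M$ has an essential jump. By Proposition \ref{prop:split}, its stratum lies in the closure of the union of the strata with more branch points. By descending induction on the number of branch points, the strata without essential jumps therefore form a dense open set. In particular the other strata are nowhere dense.

It follows that the components of the moduli space are the closures of the components of the disjoint open strata. Theorem \ref{thm:strata} and Lemma \ref{lem:etale} list these and give the dimensions.
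\end{proof}

\begin{remark}\label{rem:prank}
Let $G$ be a $p$-group and fix $X$. By \eqref{eq:DS}, the $p$-rank goes up whenever a branch point splits. If no branch point splits, then $M$ and $\eta$ do not change. So each $\Gamma_{M,\eta}(X)$ is closed in the locus of covers with its conductors and $p$-rank. These sets are therefore the irreducible components of the $p$-rank strata, as in \cite{PZ,DH}.
\end{remark}

\section{Equidimensionality and the locus in $\cM_g$}\label{sec:appl}

In this section $G$ is an abelian $p$-group.

\subsection{Equidimensionality}

\begin{proof}[Proof of Corollary \ref{cor:equi}]
Let $\lambda$ be a non-zero type without essential jumps. If $G$ is cyclic, its jumps satisfy $u_{i-1}=\lfloor u_i/p\rfloor$, with $u_0=0$. The sum defining $w(\lambda)$ telescopes, and $1+w(\lambda)=e_\lambda(\chi)$ for a faithful $\chi$. If $G=(\Z/2)^2$, all jumps equal $1$. Then $1+w(\lambda)=\frac12\sum_\chi e_\lambda(\chi)$, both sides being $2$ when $|I_\lambda|=2$ and $3$ when $|I_\lambda|=4$. In both cases $\iota$ determines the dimension of every component.

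Any other $G$ contains one of the three groups $J$ below. For each $J$ we give two data without essential jumps that have equal conductors and different values of $\delta$.

\emph{$J=(\Z/p)^2$ with $p$ odd.} Take three points with $s=1$ on all non-zero characters, or two points with $s=2$ on all non-zero characters. Each non-zero character has total conductor $6$. The values of $\delta$ are $9$ and $10$.

\emph{$J=(\Z/2)^3$.} Take seven points with jump $1$, one for each subgroup of order $2$, or four points with $s=1$ on all non-zero characters. Each non-zero character has total conductor $8$. The values of $\delta$ are $14$ and $16$.

\emph{$J=\Z/4\times\Z/2$.} Let $\chi,\chi'$ be a basis of the character group, of orders $4$ and $2$. The table describes six types without essential jumps by their conductors.
\[
\begin{array}{c|ccccc|c}
&2\chi&\chi'&2\chi+\chi'&\pm\chi&\pm\chi+\chi'&1+w\\\hline
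\lambda_1&2&2&2&3&3&4\\
\lambda_2&0&0&0&2&2&2\\
\lambda_3&2&0&2&3&3&3\\
\lambda_4&2&2&0&3&3&3\\
\lambda_5&0&2&2&0&2&2\\
\lambda_6&0&2&2&2&0&2
\end{array}
\]
The data $\{\lambda_1,\lambda_1,\lambda_1,\lambda_1,\lambda_2\}$ and $\{\lambda_3,\lambda_3,\lambda_4,\lambda_4,\lambda_5,\lambda_6\}$ both have conductors $(8,8,8,14,14)$. The values of $\delta$ are $18$ and $16$.

Restriction of characters turns a type for $J$ into a type for $G$, and preserves $w$ and the essential jumps. For each non-zero cyclic subgroup $C\subset G$, add to both data the type with $s(\chi)=p^{i-1}$ when $\chi|_C$ has order $p^i>1$, and $s(\chi)=0$ when $\chi|_C=0$. This type has inertia group $C$ and no essential jumps. Now $I_M=G$ for both data. By Theorem \ref{thm:main}, they give components of the same $\cH_{h,\iota}$ with different dimensions.
\end{proof}

\subsection{Forgetting the action}

A curve can carry several actions of $G$, so passing from $\cH_{0,\iota}$ to $\cM_g$ needs an argument. By Theorem \ref{thm:strata}, a stratum $\Gamma_M\subset\cH_0$ is non-empty exactly when $I_M=G$, and it is then irreducible.

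\begin{lemma}\label{lem:unique}
Let $Y$ be the geometric generic curve of $\Gamma_M\subset\cH_{0,\iota}$, and suppose $g_Y\ge2$. Every $G$-action on $Y$ that belongs to $\cH_{0,\iota}$ has datum $M$, up to an automorphism of $G$.
\end{lemma}

\begin{proof}
By \eqref{eq:DS}, a $G$-cover of $\PP^1$ has one branch point exactly when it has $p$-rank $0$. A datum with one point is determined by $\iota$. This settles the case $r=1$.

For $r\ge2$, we show that $G$ is a Sylow subgroup of the finite group $\Aut(Y)$. The lemma then follows from Sylow's theorem. If $G$ is not Sylow, it is strictly contained in its normalizer in a Sylow subgroup. So some automorphism $\sigma$ of $\PP^1$ of order $p$ preserves the cover up to $\Aut(G)$. It has only one fixed point, so $\sigma(P_i)=P_j$ for two branch points with $i\neq j$.

Over $\PP^1$, the space $Z$ of \S\ref{sec:Z} is $S\times L$. At its generic point, the branch points and the coordinates on all the $L_{\lambda_l}$ are algebraically independent over $k$. On the other hand, by uniqueness in \eqref{eq:local}, the coordinates on $L_{\lambda_j}$ are algebraic over the field generated by the branch points, $\sigma$, and the coordinates on $L_{\lambda_i}$.

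If $r\ge3$, then $\sigma$ is defined over the field generated by the branch points. This contradicts $w(\lambda_j)\ge1$. If $r=2$, then $\sigma$ swaps the two points, so $p=2$ and $\sigma$ depends on one further parameter. This forces $w(\lambda_1)=w(\lambda_2)=1$. Both inertia groups then have order $2$ and jump $1$, and \eqref{eq:genus} gives $g_Y=1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Mg}]
The automorphism scheme of the universal curve over $\cM_g$ is finite and unramified \cite{DM}, so $\cH_{0,\iota}\to\cM_g$ is finite. By Theorem \ref{thm:main}, its image is the union of the closed irreducible images of the $\overline{\Gamma}_M$, where $I_M=G$ and $M$ has no essential jumps. Data that differ by an automorphism of $G$ give the same image.

Conversely, let $M$ and $M'$ be two such data, and suppose the image of $\overline\Gamma_M$ lies in that of $\overline\Gamma_{M'}$. Then the generic curve of $\Gamma_M$ has an action that belongs to $\overline\Gamma_{M'}$. By Lemma \ref{lem:unique}, its datum is $\varphi(M)$ for some $\varphi\in\Aut(G)$, and $\varphi$ necessarily preserves $\iota$. The stratum $\Gamma_{\varphi(M)}$ is open and meets $\overline\Gamma_{M'}$. Hence $M'=\varphi(M)$.
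\end{proof}

\end{document}
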